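\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}}{}^2}
\newcommand{\spinc}{spin$^c$}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Exotic symplectic surfaces]{Exotic symplectic surfaces with prescribed complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which surfaces in simply-connected $4$-manifolds become homeomorphic to symplectic surfaces after the ambient manifold is stabilized by copies of $\CP$ and $\CPb$. When $b^+>1$, the only obstructions are positivity of area and the adjunction formula and inequality. In positive genus, every such surface gives rise to infinitely many smoothly inequivalent surfaces that are topologically isotopic and are symplectic for a single form. The knot group need not be good. We also characterize the groups of symplectic spheres, and construct exotic symplectic spheres for all of these groups that have a non-trivial finite quotient.
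\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the knotting of symplectic surfaces in closed simply-connected $4$-manifolds. Kim and Ruberman~\cite[Theorems 3.1 and 5.2]{KR} showed that if a finitely presented group $G$ has finite cyclic abelianization and is normally generated by one element, then it is the knot group (the fundamental group of the complement) of a symplectic torus of square zero. By twisted rim surgery they obtained infinitely many smoothly inequivalent tori with group $G$. These are topologically equivalent provided that $G$ is good in the sense of Freedman. We remove the hypothesis of goodness, make every surface in the family symplectic, and realize every positive genus and every self-intersection that adjunction allows.

In fact we prescribe the whole topological type of the knot, up to stabilization. Let $\Sigma$ be a smooth surface in a simply-connected $4$-manifold $X$, and write $X_{a,b}=X\#a\CP\#b\CPb$. We show in Theorem~\ref{realize} that some $(X_{a,b},\Sigma)$ is homeomorphic to a symplectic pair $(M,S)$ with $b^+(M)>1$ if and only if the genus, square and divisibility of $\Sigma$ satisfy the numerical conditions~\eqref{A} of Section~\ref{surfaces}. Our main result, Theorem~\ref{main}, adds that in positive genus $M$ can be chosen to contain infinitely many symplectic surfaces that are topologically isotopic to $S$ and have pairwise non-diffeomorphic complements. The same holds for spheres whose group has a suitable finite quotient. Along the way we answer the questions raised in~\cite[Section 3]{KR} about surfaces of square zero and higher genus, and about spheres.

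Each of these features has appeared separately. Rim surgery produces exotic smooth surfaces of non-negative square~\cite{FS1}, and of square at least $2-2g$ by work of Mark~\cite{Mark}. Juh\'asz, Miller and Zemke~\cite{JMZ} showed that $1$-twist rim surgery is topologically trivial if the surgery curve bounds a topological disk in the complement. Benyahia~\cite{Ben} constructed exotic spheres with prescribed group, in manifolds whose Seiberg--Witten invariants vanish. Infinite families of homologous, non-isotopic symplectic tori go back to Fintushel and Stern~\cite{FS2}; see also~\cite{EP}. The higher genus families of Park, Poddar and Vidussi~\cite{PPV} are distinguished by their knot groups, and so are not exotic. Hayden's exotic complex curves~\cite{Hay} lie in manifolds that are not closed. We know of no earlier infinite exotic family of symplectic surfaces of genus other than one in a closed simply-connected manifold.

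The main tool is a relative form of Gompf's theorem~\cite{Gompf} on fundamental groups of symplectic manifolds, proved in Section~\ref{caps}. It lets us cap off a weak filling so as to obtain any stable homeomorphism type that is not ruled out by homology. We have no useful bound on the size of the resulting manifolds, and the existence of exotic symplectic spheres remains open for some groups, including the trivial one.

Manifolds are smooth and oriented, surfaces are connected, and homeomorphisms and codimension-$0$ embeddings preserve orientation. Connected sums are taken away from the submanifolds under discussion.

\section{Symplectic caps with arbitrary fundamental group}\label{caps}
Fix a finitely presented group $G$. In this section a \emph{bundle} is a principal $G$-bundle, and a loop is \emph{null} if its holonomy is trivial. Let $Y$ be a closed connected $3$-manifold with a bundle. A \emph{closure} of $Y$ is a compact connected $4$-manifold $V$ with $\partial V=-Y$, together with an extension of the bundle. We write $V\sim V'$ if $(-V)\cup_Y V'$ represents $0$ in $H_4(G)$. This is an equivalence relation. If $U$ is a cobordism with a bundle, ending at $Y$, then $V\sim V'$ if and only if $U\cup V\sim U\cup V'$; moreover $(-U)\cup U\cup V\sim V$. Note also that $V\sim V'$ whenever the bundle on their union is induced from a free group or a surface group.

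\begin{theorem}\label{cap}
Let $\xi$ be a contact structure on $Y$, and let $V$ be a closure over which the \spinc\ structure of $\xi$ extends. Then there is a closure $C\sim V$ that is a concave symplectic filling of $(Y,\xi)$, and whose holonomy $\pi_1(C)\to G$ is an isomorphism.
\end{theorem}

Caps were constructed in~\cite{EH,Gay,El2}, and simply-connected ones in~\cite{EMM}. As in~\cite{AO,EH,Gay}, we attach Weinstein handles until the monodromy of an open book becomes a power of the boundary twist. The new difficulty is that handles may be attached only along null curves.

\subsection{Open books and closures}
Let $Y(P,\phi)$ be the open book with page $P$ and monodromy $\phi$. A bundle on $Y(P,\phi)$ amounts to a bundle on $P$ for which $\phi$ lifts to an automorphism that is the identity over $\partial P$. Such mapping classes form a group, which preserves the set of null curves and contains the right-handed twist $t_c$ about each null simple closed curve $c$. Call $c$ \emph{admissible} if it is null and non-zero in $H_1(P)$. We use two kinds of moves.
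\begin{itemize}
\item[(H)] Attach a $1$-handle to $P$, extend the bundle over it, and extend $\phi$ by the identity.
\item[(T$_\pm$)] Replace $\phi$ by $t_c^{\pm1}\phi$, where $c$ is admissible.
\end{itemize}
Each move has a \emph{trace}, which is a cobordism with a bundle. It consists of a $1$-handle for (H), and of a $2$-handle along $c$, with framing $\mp1$ relative to the page, for (T$_\pm$).

We need some standard facts about open books; see~\cite{Et}. The traces of (H) and (T$_+$) are Weinstein cobordisms between the supported contact structures. Every Legendrian knot lies on a page of some supporting open book as a homologically essential curve, with contact framing equal to the page framing. Plumbing a Hopf band of either sign is a move (H) followed by a move (T$_\pm$), where the bundle is extended so that the core of the band is null; the combined trace is a product. Finally, by the theorem of Giroux and Goodman~\cite{GG}, two open books on $Y$ with the same \spinc\ structure become isotopic after plumbing positive and negative Hopf bands.

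A \emph{reduction} of an open book is a sequence of moves ending at some $(P',\id)$. Its traces, followed by $-(P'\times D^2)$, form a closure. We say that a closure $V$ is \emph{reducible} for the open book if $V\sim V'$ for the closure $V'$ of some reduction.

\begin{lemma}\label{move}
Suppose that a move with trace $U$ takes $\mathcal B$ to $\mathcal B_1$. Then a closure $V_1$ is reducible for $\mathcal B_1$ if and only if $U\cup V_1$ is reducible for $\mathcal B$.
\end{lemma}
\begin{proof}
One direction follows by putting the move in front of a reduction of $\mathcal B_1$. For the other, take a reduction of $\mathcal B$, ending at $(P',\id)$, with closure $V\sim U\cup V_1$.

If the move is (T$_\pm$), the opposite move along the same curve leads from $\mathcal B_1$ back to $\mathcal B$ and has trace $-U$. Putting it first gives a reduction of $\mathcal B_1$ with closure $(-U)\cup V\sim V_1$.

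If the move attaches a handle $h$, slide the feet of the $1$-handles of the reduction off those of $h$. The same sequence of moves is then a reduction of $\mathcal B_1$; call its closure $V'$. In $U\cup V'$ we may attach $h$ last, so $U\cup V'$ and $V$ differ only in the way that $Y(P',\id)$ is closed off. The union of these two closures of $Y(P',\id)$ is the double of $(P'\cup h)\times D^2$, which has free fundamental group. Hence $U\cup V'\sim V$, and so $V'\sim V_1$.
\end{proof}

The last paragraph also shows that extra moves (H) can be put in front of a reduction without changing the class of its closure.

\begin{proposition}\label{reducible}
If the \spinc\ structure of an open book on $Y$ extends over a closure $V$, then $V$ is reducible for that open book.
\end{proposition}
\begin{proof}
By Lemma~\ref{move} and the Giroux--Goodman theorem, whether a closure is reducible depends only on the \spinc\ structure of the open book.

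Choose a handle decomposition of $V$ relative to $Y$ with no $0$-handles and one $4$-handle. Let $V_0$ be the cobordism formed by the $1$- and $2$-handles. The rest of $V$ is a $1$-handlebody, which we write as $-(P'\times D^2)$. Since $V_0$ has the homotopy type of a $3$-complex, the given \spinc\ structure on $V_0$ comes from an almost complex structure. After a homotopy, the complex tangencies along $Y$ form an overtwisted contact structure~\cite{El1}. A $4$-dimensional almost complex cobordism with handles of index at most $2$ and overtwisted lower boundary has a Weinstein structure in the given homotopy class~\cite[Theorem 13.1]{CE}. Thus $V_0$ is a succession of Weinstein handles. The attaching circles of the $2$-handles are null, because the bundle extends over $V_0$. So each handle is the trace of a move (H) or (T$_+$) between open books supporting the contact structures below and above it.

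The \spinc\ structure at the top of $V_0$ extends over $P'\times D^2$, which has only one \spinc\ structure. It therefore agrees with that of $(P',\id)$, for which the closure $-(P'\times D^2)$ is reducible. Now apply Lemma~\ref{move} to the handles of $V_0$, from the top down.
\end{proof}

\subsection{A positive relation}
Our next task is to eliminate the left-handed twists from a reduction. Suppose that $F^\circ$ is a surface with a bundle and with one boundary component $\delta$, which is null. Let $F=F^\circ\cup_\delta D^2$. A word $r$ in twists about null curves that represents a power of $t_\delta$ defines a possibly achiral Lefschetz fibration $Z(r)\to S^2$ with fiber $F$ and a section. Its fundamental group is the quotient of $\pi_1(F)$ by the curves of $r$, so it inherits a bundle and defines a class $[Z(r)]\in H_4(G)$.

The relation below is a variant of those of Matsumoto, Cadavid and Korkmaz; see~\cite{Kork}.

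\begin{lemma}\label{relation}
Let $c_1,\ldots,c_n$ be admissible curves on a page $P$. Then $P$ can be enlarged by moves (H) to a surface $F^\circ$ as above, with the following properties.
\begin{enumerate}
\item The holonomy $\pi_1(F)\to G$ is onto, and its kernel is normally generated by admissible curves $c_{n+1},\ldots,c_m$, where $m>n$.
\item For each $i\le m$ there is a word $r_i$ in right-handed twists about admissible curves, beginning with $t_{c_i}$, that represents a positive power of $t_\delta$ and has $[Z(r_i)]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add handles until the boundary is connected and the holonomy is onto. Then take the boundary sum with the mirror image of this surface, so that the boundary becomes null. Call the result $B^\circ$, and close it up with a disk $\Delta$ to get $B$. The kernel of $\pi_1(B)\to G$ is normally generated by finitely many immersed curves, and we may assume that each has a double point.

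For $k\ge2$ large, let $\pi:F\to B$ be the double branched cover obtained by cross-gluing two copies of $B$ along $k$ disjoint slits in $\Delta$. Pull the bundle back to $F$, and identify $B^\circ$ with one of the two sheets over it. Choose a point $p\in\Delta$ off the slits and a preimage $p_1$, and remove a small disk around $p_1$ to get $F^\circ$. Since $F^\circ-B^\circ$ is connected, $F^\circ$ is obtained from $P$ by moves (H).

By an \emph{arc} we mean an embedded arc in $B-p$ that joins two branch points and misses the others. The preimage $\tilde\ell$ of an arc $\ell$ is a null simple closed curve. It is non-separating because there are other branch points, so it is admissible.

We first show that for every arc $\ell$ there is a word as in (2) that begins with $t_{\tilde\ell}$. Take a simple branched cover $f:B\to S^2$ of degree $2k$, unbranched over $\infty$. Let $\mathbf x$ be the fiber over a point near $\infty$, and let $p'$ be one of the poles. Transport $\mathbf x$ around a large circle in $\C$. Writing this circle as a product of loops around the critical values expresses the resulting mapping class of $(B,\mathbf x,p')$ as a product of right-handed half twists about arcs $\ell_1,\ldots,\ell_s$. On the other hand, each point of $\mathbf x$ simply travels once around the nearby pole. As only the pole $p'$ is marked, the mapping class is $t_\gamma^{\pm1}$, where $\gamma$ bounds a disk containing $p'$ and one point of $\mathbf x$. After applying a diffeomorphism of $B$, we may assume that $\mathbf x$ is the branch set of $\pi$, that $p'=p$, and that $\ell_1=\ell$.

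The half twist about $\ell_j$ lifts to $t_{\tilde\ell_j}$, and $t_\gamma^2$ lifts to the twist about $\pi^{-1}(\gamma)$. All of these lifts fix $p_1$, and $\pi^{-1}(\gamma)$ bounds a disk in $F$. Therefore
$$
r=(t_{\tilde\ell_1}\cdots t_{\tilde\ell_s})^2
$$
is trivial in the mapping class group of $(F,p_1)$, and so represents a power of $t_\delta$. The power is positive, since a section of a non-trivial relatively minimal Lefschetz fibration over $S^2$ has negative square~\cite{Smith}. The holonomy of $Z(r)$ factors through $\pi_1(B)$, so $[Z(r)]=0$.

Next, suppose that a null curve $c$ meets some $\tilde\ell$ transversely in one point. Then $c$ is admissible, and $t_{\tilde\ell}\,t_c$ preserves the bundle and takes $\tilde\ell$ to $c$. Conjugating $r$ by it gives a word as in (2) beginning with $t_c$. This applies to $c_1,\ldots,c_n$, because each of them is non-separating in $B$ and hence is crossed exactly once by some arc.

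It remains to choose generators for the kernel. The lifts of a chain of arcs in $\Delta$ kill $\pi_1(\pi^{-1}\Delta)$, leaving the quotient $\pi_1(B)*\pi_1(B)$. The two factors are then identified by the lifts of arcs that leave $\Delta$ once, along the standard generators of $\pi_1(B)$. So finitely many curves $\tilde\ell$ normally generate the kernel of $\pi_1(F)\to\pi_1(B)$.

Finally, consider one of the immersed curves chosen at the start, and select a strand at each of its double points. For $k$ large, we can move the curve by an ambient isotopy so that each selected strand crosses one slit just before the double point and another just after, and there are no other crossings. We use each slit at most once. The curve then lifts to a null simple closed curve in $F^\circ$ that meets the lift of a slit exactly once. These lifts complete the list $c_{n+1},\ldots,c_m$.
\end{proof}

\subsection{Construction of the cap}
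For $j>0$, the contact manifold $Y_j=Y(F^\circ,t_\delta^j)$ has a standard concave filling $D_j$. Indeed, $Y_j$ is Seifert fibered over $F$ with Euler number $-1/j$. The binding is a fiber of multiplicity $j$, and the other fibers are regular and positively transverse to the pages. A connection form of positive curvature is therefore a contact form supported by the open book. Take the symplectic cut of its symplectization, and resolve the cyclic quotient singularity that appears when $j>1$~\cite{NP}. This gives $D_j$. We have $\pi_1(D_j)=\pi_1(F)$, and the inclusion of the page induces the natural map.

\begin{proof}[Proof of Theorem~\ref{cap}]
By Proposition~\ref{reducible}, a supporting open book has a reduction whose closure is equivalent to $V$. Perform its moves (H) first. This gives $(P,\phi)$ and a word $w$ in twists $t_{c_1}^{\pm1},\ldots,t_{c_n}^{\pm1}$ with $w\phi=1$. Enlarge $P$ to the surface $F^\circ$ of Lemma~\ref{relation}, and let $U$ be the trace of all the moves (H).

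After each letter $t_{c_i}^{-1}$ of $w$, insert $r_i$ and cancel the pair $t_{c_i}^{-1}t_{c_i}$. Then append $r_{n+1}\cdots r_m$. The result is a positive word $w^+$, and $w^+\phi=t_\delta^j$ with $j>0$ because $t_\delta$ is central. Let $C$ be the union of $U$, the trace of $w^+$, and $D_j$. This is a concave filling of $(Y,\xi)$ and a closure of $Y$.

The group $\pi_1(C)$ is a quotient of $\pi_1(F^\circ)$ in which $\delta$ and $c_{n+1},\ldots,c_m$ are trivial, and the holonomy $\pi_1(F^\circ)\to G$ factors through it. Hence $\pi_1(C)\to G$ is an isomorphism.

To see that $C\sim V$, consider any word $v$ in twists about admissible curves such that $v\phi=t_\delta^i$ for some $i$. Define a closure $V(v)$ of $Y(F^\circ,\phi)$ by attaching a $2$-handle along the binding with the page framing, and then the achiral Lefschetz fibration over $D^2$ with fiber $F$ and word $v$. Reordering the handles, $V(v)$ is the trace of $v$ followed by a closure of $Y(F^\circ,t_\delta^i)$ whose bundle is induced from $\pi_1(F)$. All closures of the latter kind are equivalent, and they include $D_j$ and $-(F^\circ\times D^2)$. Thus
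$$
V\sim U\cup V(w)\qquad\text{and}\qquad C\sim U\cup V(w^+).
$$
Inserting into $v$ a word $r$ that represents a power of $t_\delta$ replaces $V(v)$ by its fiber sum with $Z(r)$. A fiber sum is bordant, together with its bundle, to the disjoint union, so the class of $V(v)$ changes by $[Z(r)]$. This vanishes for $r=r_i$ by Lemma~\ref{relation}, and for $r=t_c^{-1}t_c$ because $Z(r)$ is then a double. It follows that $V(w)\sim V(w^+)$.
\end{proof}

\subsection{Embedding weak fillings}
A \emph{weak filling} will mean a compact connected symplectic $4$-manifold $(W,\omega)$ whose boundary is connected and carries a positive contact structure on which $\omega$ is positive. Weinstein handles can be attached to a weak filling, and a weak filling whose form is exact on the boundary becomes a strong one after a collar is added; see~\cite{El2,Et}. An example is $T^2\times D^2$, with a form for which the central torus is symplectic; see~\cite{Gi} or Lemma~\ref{nbhd} below.

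\begin{theorem}\label{embed}
Let $(W,\omega)$ be a weak filling that is smoothly embedded in a closed connected $4$-manifold $X$. Suppose that its canonical \spinc\ structure and the class $[\omega]\in H^2(W;\R)$ both extend over $X$. Then $(W,\omega)$ embeds symplectically in a closed symplectic manifold $M$ that admits a homeomorphism $M\to X_{a,b}$ equal to the identity on $W$. We may take $a$ and $b-a$ to be as large as we like.
\end{theorem}
\begin{proof}
We first build a symplectic manifold that is stably diffeomorphic to $X$, and then absorb the stabilizations into a simply-connected piece.

Let $K$ be the weak filling obtained from $T^2\times D^2$ by attaching Weinstein $2$-handles along Legendrian approximations to the three coordinate circles of $T^3$. The central torus $T_K$ is symplectic and has simply-connected complement. It meets a sphere in one point, and these two surfaces generate $H_2(K)\cong\Z^2$. So $K$ is simply-connected, its form is unimodular with signature $0$, and $\partial K$ is a homology sphere. Join $W$ to $K$ by a Weinstein $1$-handle to get $W_1$. This embeds in the connected sum $X_1$ of $X$ with the double of $K$. Since the double retracts onto $K$, the pair $W_1\subset X_1$ again satisfies the hypotheses.

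Put $V=X_1-\operatorname{int}W_1$ and $G=\pi_1(V)$, and use the universal cover of $V$ as the bundle. Attach Weinstein $1$-handles to $W_1$ until the holonomy of the boundary is onto. If the map from the first real homology of the boundary to $H_1(G;\R)$ has a kernel, then some null knot has infinite order in homology. Legendrian surgery on this knot lowers $b_1$ and keeps the holonomy onto. After finitely many steps we have a cobordism $U$, ending at $(Y,\xi)$, for which $H_1(Y;\R)\to H_1(G;\R)$ is injective.

Both $[\omega]|_Y$ and the \spinc\ structure of $\xi$ extend over the closure $(-U)\cup V$ of $Y$. The Poincar\'e dual of $[\omega]|_Y$ therefore dies in $H_1(G;\R)$, and so is zero. Thus we may assume that $W_1\cup U$ is a strong filling. Theorem~\ref{cap} provides a cap $C'\sim(-U)\cup V$. Set $C=U\cup C'$, so that $M_0=W_1\cup C$ is closed and symplectic and $C\sim V$. As $C$ is obtained from $C'$ by adding $2$- and $3$-handles, the holonomy $\pi_1(C)\to G$ is still an isomorphism.

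Stabilize $C$ and $V$ so that each has a $\CP$ summand and they have the same signature and Euler characteristic. Both now have normal $1$-type $BSO\times BG$, and their union is zero in $\Omega_4^{SO}(BG)=\Z\oplus H_4(G)$. By Kreck's theorem~\cite[Theorem 2]{Kreck}, they become diffeomorphic rel boundary after adding copies of $S^2\times S^2$. The double of $K$ is closed and simply-connected, so it is stably a sum of copies of $\CP$ and $\CPb$~\cite{Wall}. Consequently some $(M_0)_{p,q}$ is diffeomorphic rel $W$ to a stabilization of $X$.

Let $M$ be the symplectic sum~\cite{Gompf} of $M_0$ with the elliptic surface $E(k)$, along $T_K$ and a fiber, blown up at one point of $K$. This replaces $K$ by a smooth simply-connected manifold with the same boundary, whose form is odd with $b^+=2k+1$ and $b^-=10k+2$. By Freedman's classification for homology sphere boundaries~\cite{Fr,Boyer}, that manifold is homeomorphic rel boundary to $K_{2k,10k+1}$. Hence $M$ is homeomorphic rel $W$ to $(M_0)_{2k,10k+1}$, and any large $k$ gives the result.
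\end{proof}

\section{Symplectic surfaces with arbitrary knot group}\label{surfaces}
Let $\Sigma$ be a closed surface of genus $g$ and square $e$ in a closed simply-connected $4$-manifold $X$. Write $[\Sigma]=dA$ with $A$ primitive and $d\ge0$, so that $H_1(X-\Sigma)=\Z/d$ and $e=d^2A^2$. If $\Sigma$ is symplectic then $d\neq0$. The canonical class evaluates to $2g-2-e$ on $\Sigma$, and to an integer of the parity of $A^2$ on $A$. If in addition $b^+>1$ and $e\ge0$, then Taubes's non-vanishing theorem~\cite{T1} and the adjunction inequality give $e\le2g-2$; see~\cite[Section 2.4]{GS}. So a symplectic surface in a manifold with $b^+>1$ satisfies
\begin{equation}\tag{$A$}\label{A}
d\neq0,\qquad e\le\max\{2g-2,-1\},\qquad 2g-2\equiv e+e/d \pmod{2d}.
\end{equation}
The first and third conditions hold for any value of $b^+$.

\begin{theorem}\label{realize}
The surface $\Sigma$ satisfies~\eqref{A} if and only if some $(X_{a,b},\Sigma)$ is homeomorphic to a pair $(M,S)$, where $M$ is a closed symplectic manifold with $b^+>1$ and $S$ is a symplectic surface.
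\end{theorem}

The proof needs a convex neighborhood of $\Sigma$. The contact structure on its boundary is transverse to the fibers, and the existence of such structures is due to Giroux~\cite{Gi}. We give a construction, because the additional properties below are used in Section~\ref{topclass}.

\begin{lemma}\label{nbhd}
If $e\le\max\{2g-2,-1\}$, then the disk bundle $N$ of Euler number $e$ over $\Sigma$ is a weak filling, for a form that makes the zero section symplectic.

Suppose also that $g\ge1$, or that $g=0$ and an integer $0<m<|e|$ is given. Then we can find a simple closed curve $\alpha\subset\Sigma$, and a trivialization $S^1\times[-\epsilon,\epsilon]\times D^2$ of $N$ near $\alpha$ with coordinates $(u,s,x+iy)$, such that:
\begin{enumerate}
\item near the zero section the form is $ds\wedge du+dx\wedge dy$;
\item the annulus $\Lambda=\{s=y=0\}$ is Lagrangian with Legendrian boundary, and near $\partial\Lambda$ the contact structure is induced by an outward Liouville field tangent to $\Lambda$;
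\item if $g\ge1$ then $\alpha$ is non-separating, and if $g=0$ then each component of $\partial\Lambda$ is homotopic in $\partial N$ to the $(\pm m)$th power of the fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin by finding a positive contact structure on the circle bundle $\pi:Y\to\Sigma$ that is transverse to the fibers, and for which two antipodal sections over $\alpha$ are Legendrian. If $g=0$, take a connection of positive curvature. When $m$ is given, let $\alpha$ bound a disk of total curvature $2\pi m$.

If $g\ge1$, give $\Sigma$ a metric of constant curvature $\kappa\in\{0,-1\}$, and let $\alpha$ be a non-separating simple closed geodesic. The unit tangent bundle has a coframe with $d\omega_1=\theta\wedge\omega_2$, $d\omega_2=-\theta\wedge\omega_1$ and $d\theta=-\kappa\,\omega_1\wedge\omega_2$. The form $\lambda=-\theta-2\omega_2$ satisfies $\lambda\wedge d\lambda=-(\kappa+4)\,\theta\wedge\omega_1\wedge\omega_2$ and vanishes on the two tangent lifts of $\alpha$. Reversing the orientation of the fibers, we have what we want for $e=2g-2$.

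To lower $e$ by $k\ge1$, work over a disk disjoint from $\alpha$, with polar coordinates $(r,\psi)$, $r\le1$. Trivialize $Y$ by radial parallel transport, with fiber coordinate $\varphi$. The contact structure becomes $\ker(d\varphi+v\,d\psi)$, where $v=0$ at $r=0$ and $\partial_rv>0$ for $r>0$. Replace $v$ by $(1-\chi)v+\chi(r^2-k)$, where $\chi(r)$ decreases from $1$ near $r=0$ to $0$ near $r=1$. The $r$-derivative remains positive. Near $r=0$ the new form is $d(\varphi-k\psi)+r^2d\psi$, so it extends over the bundle of Euler number $2g-2-k$.

Now normalize the contact form $\lambda$ to equal $1$ on the generator of the circle action. Trivialize $Y$ near $\alpha$ so that the two Legendrian sections are $\varphi=0,\pi$, and choose a connection $\lambda_0$ equal to $d\varphi$ there. Let $\lambda_t$ be a convex combination of $\lambda_0$ and $\lambda$, equal to $\lambda_0$ near $t=0$ and to $\lambda$ for $t\ge1$. On the complex line bundle, with $t=|z|^2/2$, consider
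$$
\omega=\pi^*\sigma+d(t\lambda_t),
$$
where $\sigma$ is an area form equal to $ds\wedge du$ near $\alpha$. This is symplectic for $t\le1$ if $\sigma$ is large. For $t\ge1$ it is symplectic and positive on $\ker\lambda$, since $\lambda\wedge(\pi^*\sigma+t\,d\lambda)>0$.

Let $\nu$ be a $1$-form on $\Sigma$ equal to $s\,du$ near $\alpha$. Subtract $d(\chi_1(t/t_1)\pi^*\nu)$ from $\omega$, where $\chi_1$ increases from $0$ near $1$ to $1$ near $2$. For $t_1$ large, on $t_1\le t\le 2t_1$ the result is a relatively small perturbation of $d(t\lambda)$, so $N=\{t\le2t_1\}$ is a weak filling. The form vanishes on $\Lambda$ and equals $d(t\lambda)$ near $\partial\Lambda$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
We have seen that~\eqref{A} is necessary. Conversely, identify a tubular neighborhood of $\Sigma$ with the weak filling $N$. Since $d\neq0$, the class $[\omega]$ extends over $X$. Characteristic classes of $X$ take on the primitive class $A$ every value of the parity of $A^2$. So the congruence in~\eqref{A} provides a \spinc\ structure on $X$ with $\langle c_1,\Sigma\rangle=2-2g+e$. It restricts to the canonical structure on $N$, because $H^2(N)=\Z$. Now apply Theorem~\ref{embed}.
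\end{proof}

Questions about symplectic knot groups are thus reduced to questions about smooth ones, which are settled by bordism, as in~\cite{HR}. Let $Y$ be the circle bundle of Euler number $e$ over a surface of genus $g$, with fiber $\mu$, and let $G$ be finitely presented. A homomorphism $\rho:\pi_1(Y)\to G$ is the peripheral homomorphism of a surface in a closed simply-connected $4$-manifold if and only if
\begin{equation}\label{peripheral}
\rho(\mu)\ \text{normally generates}\ G\qquad\text{and}\qquad \rho_*[Y]=0\in H_3(G).
\end{equation}
Necessity is clear. For sufficiency, $\Omega_3^{SO}(BG)=H_3(G)$ shows that $Y$ has a closure. Surgery on circles makes its fundamental group $G$, and we then glue in the disk bundle. So the peripheral homomorphisms of symplectic surfaces in simply-connected manifolds with $b^+>1$ are exactly those satisfying~\eqref{peripheral} and~\eqref{A}, where $H_1(G)=\Z/d$.

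\begin{corollary}\label{groups}
Let $G$ be a finitely presented group that is normally generated by an element $\gamma$ and has $H_1(G)=\Z/d$ with $d\ge1$. Let $g\ge1$. Then $G$ is the group of a symplectic surface of genus $g$ and square $0$ in a closed simply-connected symplectic $4$-manifold if and only if $g\equiv1\pmod d$.
\end{corollary}
\begin{proof}
For $e=0$, the congruence in~\eqref{A} says that $g\equiv1\pmod d$. The homomorphism $\pi_1(\Sigma\times S^1)\to\Z\to G$ that sends $\mu$ to $\gamma$ satisfies~\eqref{peripheral}.
\end{proof}

Kim and Ruberman conjectured that some of these groups do not occur for symplectic spheres. The next statement identifies the ones that do.

\begin{corollary}\label{spheres}
A finitely presented group $G$ is the group of a symplectic sphere in a closed simply-connected symplectic $4$-manifold if and only if it is normally generated by an element $\gamma$ of finite order $m$ for which one of the following holds:
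\begin{enumerate}
\item $H_1(G)=0$;
\item $H_1(G)=\Z/2$ and $m\equiv2\pmod4$;
\item $H_1(G)=\Z/2$, $m\equiv4\pmod8$, and the image of $H_3(\langle\gamma\rangle)\to H_3(G)$ has odd order.
\end{enumerate}
\end{corollary}
\begin{proof}
By McDuff's theorem~\cite{McD}, a symplectic sphere with $e\ge0$ is, up to blowing up its complement, a line or conic in $\CP$, or a fiber or section of a ruled surface. Its group is then trivial or $\Z/2$, and both of these are on the list.

Suppose that $e<0$. A homomorphism $\rho:\pi_1(Y)=\Z/|e|\to G$ amounts to an element $\gamma$ whose order $m$ divides $e$. The class $\rho_*[Y]$ is $|e|/m$ times the image of a generator of $H_3(\langle\gamma\rangle)=\Z/m$. Since $d$ divides $e/d$, the congruence in~\eqref{A} holds exactly when $d=1$, or $d=2$ and $e/4$ is odd. In the latter case $m$ is even and not divisible by $8$, and $e/m$ is odd if $4\mid m$. This proves necessity. For sufficiency, take $e=-m^2$ in cases (1) and (2), and $e=-m^2/4$ in case (3).
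\end{proof}

\section{Topological classification}\label{topclass}
In this section we construct the surfaces $S_n$ and show that they are topologically isotopic. We braid a symplectic surface around a nearby torus, as in~\cite{FS2,EP}, using a local model like that of Auroux, Donaldson and Katzarkov~\cite{ADK}. The braiding can be undone by an isotopy that crosses the torus. We then replace a neighborhood of the torus by an exotic piece that is topologically standard, so that the isotopy survives in the topological category.

To get this piece, apply Theorem~\ref{embed} to $T^2\times D^2\subset T^2\times S^2$. We obtain a closed symplectic manifold $\hat Q$ containing a symplectic torus of square $0$. The exterior $Q$ of this torus is homeomorphic rel boundary to $(T^2\times D^2)_{a_0,b_0}$, and we may assume that $b_0\ge a_0\ge2$. The image of $H_2(\partial Q)$ in $H_2(Q)$ is generated by $T^2\times\{\mathrm{pt}\}$, which we call the \emph{torus class} of $Q$.

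From now on, $\Sigma\subset X$ satisfies~\eqref{A}, and we assume that
\begin{equation}\tag{$B$}\label{B}
\parbox{0.8\textwidth}{either $g\ge1$, or $g=0$ and $\pi_1(X-\Sigma)$ has a finite quotient $\Gamma$ in which the meridian has order $m$, with $1<m<|e|$.}
\end{equation}
When $g\ge1$ we set $\Gamma=\{1\}$.

\subsection{A torus adjacent to the surface}
Let $N$, $\alpha$ and $\Lambda$ be given by Lemma~\ref{nbhd}, and write $S$ for the zero section. Let $N'$, $\alpha'$, $\Lambda'$ and $T$ be the corresponding objects for genus $1$ and Euler number $0$. Join $N$ to $N'$ by two Weinstein round handles~\cite{Ad}. Each is a neighborhood of the zero section in $T^*(S^1\times[-1,1])$, attached along one component of $\partial\Lambda$ and the opposite component of $\partial\Lambda'$ so as to match the coordinates $u$. The result is a weak filling $W$. The annuli $\Lambda$ and $\Lambda'$ and the cores of the handles form a Lagrangian torus $L_0$, which meets $S$ in $\alpha$ and $T$ in $\alpha'$.

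Let $T'\subset N'$ be a symplectic parallel copy of $T$, pushed off in the $y$-direction near $\alpha'$ so that it misses $L_0$. The charts in Lemma~\ref{nbhd}(1) are Weinstein charts for $L_0$ near $\alpha$ and $\alpha'$. By the relative Lagrangian neighborhood theorem, they extend to a neighborhood
$$
\mathcal R=S^1\times[-\epsilon,\epsilon]\times\mathcal A,\qquad \omega=ds\wedge du+\omega_{\mathcal A},
$$
of $L_0$ that is disjoint from $T'$. Here $\mathcal A$ is an open annulus and $L_0=S^1\times\{0\}\times(\text{core of }\mathcal A)$. The surfaces $S$ and $T$ meet $\mathcal R$ in $S^1\times[-\epsilon,\epsilon]\times\{z_S\}$ and $S^1\times[-\epsilon,\epsilon]\times\{z_T\}$, for two points $z_S,z_T$ of the core.

We use two loops in $\mathcal A-z_S$ based at $z_T$. The loop $\eta$ is the core, pushed off $z_S$ in the positive $y$-direction. The loop $\mu$ runs along the core toward $z_S$, encircles it and returns; it is a meridian of $S$. Put $L=S^1\times\{0\}\times\eta$, and let $\beta$ be a curve on $T$ dual to $\alpha'$.

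\begin{lemma}\label{ambient}
There is a closed symplectic manifold $M_1\supset W$ such that $(M_1,S)$ is homeomorphic to $(X_{a,b},\Sigma)$, with $b-a$ as large as we like. The loops $\eta$ and $\beta$ are null-homotopic in $M_1-S$, and some topological sphere in $M_1-S$ meets $L$ transversely in one point.
\end{lemma}
\begin{proof}
The contact framings of $\partial\Lambda$ and $\partial\Lambda'$ are given by the fiber direction, so they are the product framings. Thus $W$ is diffeomorphic to $N\cup(S^1\times J)$. Here $J$ is a solid torus with core $\beta$, together with two $1$-handles joining it to the ball $[-\epsilon,\epsilon]\times D^2$ at the two ends of the real diameter.

Identify $N$ with a tubular neighborhood of $\Sigma$, and extend the coordinates near $\alpha$ to $S^1\times[-\epsilon,\epsilon]\times\C\subset X$. Embed $J$ in $[-\epsilon,\epsilon]\times\C$ so that it misses the half-plane $\{x=0,\ y\le0\}$. This embeds $W$ in $X$, with $\eta$ and $\beta$ null-homotopic in $X-\Sigma$ and with $T$ and $L_0$ null-homologous in $X$. Take connected sums of pairs with $(S^2\times S^2,S^2\times\{\mathrm{pt}\})$ at a generic point of $T$ and at a generic point of $L_0$ outside $N$. This embeds $W$ in $X'=X\#2(S^2\times S^2)$, where $T$ and $L_0$ have dual spheres disjoint from $\Sigma$. The sphere dual to $L_0$ is also dual to $L$.

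Since $W\simeq S\cup L_0\cup T$, the group $H^2(W)\cong\Z^3$ is detected by evaluation on these three surfaces. They are independent in $H_2(X';\R)$, so $[\omega]$ extends over $X'$. The class $c_1(W)$ takes the values $2-2g+e$, $0$ and $0$ on them. So the canonical \spinc\ structure extends too: use the structure on $X$ from the proof of Theorem~\ref{realize}, and the spin structure on the new summands. Now apply Theorem~\ref{embed}, noting that $X'_{a,b}\cong X_{a+2,b+2}$ for $a\ge1$.
\end{proof}

\subsection{Braiding and topological triviality}
Define a loop in $\mathcal A-z_S$ by
$$
w=\begin{cases}\mu&\text{if }g\ge1,\\ \mu\eta\mu^{-1}\eta^{-1}&\text{if }g=0.\end{cases}
$$
It is contractible in $\mathcal A$. Lifting a null-homotopy, we obtain a contractible loop $\psi_s$ of compactly supported diffeomorphisms of $\mathcal A$, with $\psi_s(z_T)=w(s)$ and $\psi_s=\id$ near $s=\pm\epsilon$. Let $\psi^{(n)}_s$ be this loop traversed $n$ times. The formula
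$$
\Psi_n(u,s,z)=(u,s,\psi_s^{(n)}(z))
$$
defines a diffeomorphism of $M_1$ that is isotopic to the identity, with support in $\mathcal R$. Set $S_n=\Psi_n^{-1}(S)$.

Inside $\mathcal R$, the surface $S_n$ is the product of $S^1$ with the graph of $s\mapsto(\psi^{(n)}_s)^{-1}(z_S)$. The form $\omega$ restricts to $ds\wedge du$ on it, so $S_n$ is symplectic. The image of this path is independent of $n$ and misses $z_T$. Hence all of the $S_n$ avoid fixed neighborhoods $\nu(T)$ and $\nu(T')$.

Let $M$ be the symplectic sum of $M_1$ with two suitably scaled copies of $\hat Q$, performed inside $\nu(T)$ and $\nu(T')$. The $S_n$ are symplectic surfaces in $M$.

\begin{proposition}\label{isotopic}
The surfaces $S_n\subset M$ are topologically ambient isotopic, and $(M,S_n)$ is homeomorphic to a stabilization of $(X,\Sigma)$.
\end{proposition}
\begin{proof}
A homeomorphism of $\partial(T^2\times D^2)$ that preserves the meridian up to sign extends over $T^2\times D^2$. So there is a homeomorphism $h:M\to(M_1)_{2a_0,2b_0}$ that is the identity outside $\nu(T)\cup\nu(T')$. We may place the connected sums in balls disjoint from $\mathcal R\cup T\cup T'$. Then $\Psi_n$ and its isotopy to the identity extend over the stabilization, and we conjugate them by $h$.
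\end{proof}

The homeomorphism $\Psi_nh$ identifies the group of $S_n$ with that of $\Sigma$. Let $\tilde E_n$ be the regular cover of $E_n=M-S_n$ with deck group $\Gamma$. The next lemma records the way in which the smooth structure remembers $n$.

\begin{lemma}\label{classes}
The manifold $\tilde E_n$ contains two disjoint smooth copies of $Q$ whose torus classes differ by $n$ times a class of infinite order in $H_2(\tilde E_n;\Z)$.
\end{lemma}
\begin{proof}
There are two disjoint copies of $Q$ in $E_n$. Under $\Psi_nh$, their fundamental groups and torus classes are carried by $\Psi_n(T)$ and $T'$, and $T'$ is parallel to $T$ in $M_1-S$. The torus $\Psi_n(T)$ is obtained from $T$ by replacing the constant path at $z_T$ with the graph of $w^n$. Therefore
\begin{equation}\label{difference}
[\Psi_n(T)]-[T']=\pm n\,[S^1\times w]\in H_2(M_1-S).
\end{equation}

If $g\ge1$, then $S^1\times w$ is the rim torus over $\alpha$. This is the image of $[\alpha]$ under $H_1(S)\cong H_3(M_1,M_1-S)\to H_2(M_1-S)$. That map is injective because $H_3(M_1)=0$, so the class has infinite order.

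If $g=0$, the factor $S^1$ of $\mathcal R-S$ is homotopic to $\mu^{\pm m}$ by Lemma~\ref{nbhd}(3), and so is trivial in $\Gamma$. The loops $\beta$, $\eta$ and $w$ are trivial in $\Gamma$ by Lemma~\ref{ambient}. Hence both copies of $Q$ lift to $\tilde E_n$, as do $L$ and $S^1\times w$, and~\eqref{difference} holds for suitable lifts. As a $1$-cycle in the cover, a lift of $w=\mu\eta\mu^{-1}\eta^{-1}$ equals $\mu\tilde\eta-\tilde\eta$. So the lift of $S^1\times w$ represents $\mu\tilde L-\tilde L$, where $\tilde L$ is a lift of $L$. Since $\mu\neq1$ in $\Gamma$, a lift of the sphere dual to $L$ meets $\tilde L$ once and misses $\mu\tilde L$. Thus this class has infinite order.
\end{proof}

\section{Smooth classification}\label{smooth}
We distinguish the $S_n$ by embedding their complements in closed symplectic manifolds, where the torus class of $Q$ is tightly constrained. The use of fiber sums for this purpose originates in~\cite{FS1}, and branched covers were used in~\cite{FS2,Fin}. Factors and supports of relative invariants play a role similar to ours in~\cite{JMZ,BS}.

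We use Taubes's gluing theorem~\cite[Theorem 1.1]{T3} in the following form. Suppose that a closed $4$-manifold $Z$ with $b^+>1$ is split by a $3$-torus as $Z_-\cup Z_+$, and that $\varpi\in H^2(Z;\R)$ is non-zero on this torus. Then $Z_\pm$ have relative invariants, which lie in completions of $\Z[H_2(Z_\pm)]$ determined by $\varpi$. Up to sign, the Seiberg--Witten invariant $\SW_Z\in\Z[H_2(Z)]$ is the product of their images. The relative invariant of $T^2\times D^2$ is $t/(1-t^2)$, where $t$ is the class of the torus, oriented so that $\varpi$ is positive on it.

\begin{lemma}\label{finite}
Let $Z$ be a closed symplectic $4$-manifold, and let $H=H_2(Z)/\mathrm{torsion}$. As $Q\sqcup Q\to Z$ ranges over all smooth embeddings, the torus classes of the two copies take only finitely many values in $H$.
\end{lemma}
\begin{proof}
If there is such an embedding then $b^+(Z)>1$. By~\cite{T1,T2}, the canonical \spinc\ structure has invariant $\pm1$, and no other structure with non-zero invariant has the same value of $c_1\cdot[\omega]$. So the image of $\SW_Z$ in $\Z[H]$ is non-zero.

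Write $Z=Z_-\cup Q$ using one of the copies, and suppose that its torus class $\tau$ is non-zero in $H$. Choose $\varpi$ positive on $\tau$, and let $t\in\Z[H]$ be the group element $\tau$. Put $Z^\flat=Z_-\cup(T^2\times D^2)$, so that $Z$ is homeomorphic rel $Z_-$ to $Z^\flat_{a_0,b_0}$. Then $b^+(Z^\flat)>1$ because $Z_-$ contains the other copy of $Q$, and also $b^+(\hat Q)>1$. The map $H_2(Z_-)\to H_2(Z)$ factors through the summand $H_2(Z^\flat)$, and $H_2(Q)\to H_2(\hat Q)$ is injective. In particular, the restrictions of $\varpi$ to $Z_-$ and $Q$ extend over $Z^\flat$ and $\hat Q$.

Apply the gluing theorem to $Z^\flat$ and to $\hat Q$. It shows that the images over $H$ of the relative invariants of $Z_-$ and of $Q$ are each equal to $t^{-1}-t$ times a Laurent polynomial. Applying it to $Z$, we find that $1-t^2$ divides $\SW_Z$ in $\Z[H]$. The coefficients of $\SW_Z$ therefore sum to zero over each coset of $\Z\tau$. Hence two elements of the support of $\SW_Z$ differ by a non-zero multiple of $\tau$. As the support is finite, this leaves finitely many possibilities for $\tau$.
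\end{proof}

To apply this lemma we need closed symplectic manifolds in which the rim tori survive. When $e$ is very negative there is no surface with which to form a symplectic sum, so we use a taut foliation instead. Such foliations on Seifert manifolds were studied by Bowden~\cite{Bow}.

\begin{lemma}\label{test}
Let $S$ be a symplectic surface of genus $g$ in a closed simply-connected symplectic $4$-manifold $M$. Let $\tilde E$ be $M-S$ if $g\ge1$, or any connected finite regular cover of $M-S$ if $g=0$. Then $\tilde E$ embeds smoothly in a closed symplectic $4$-manifold $Z$ so that $H_2(\tilde E;\Q)\to H_2(Z;\Q)$ is injective.
\end{lemma}
\begin{proof}
If $g=0$, let $Z$ be the corresponding branched cover, which is symplectic~\cite[Proposition 10]{Au}. The branch locus in $Z$ is a union of spheres, so $H_3(Z,\tilde E)=0$.

Suppose that $g\ge1$. Blowing up a point of $S$ adds a properly embedded plane to the complement, which is injective on $H_2$. So we may assume that $e<0$. Let $Y\to S$ be the normal circle bundle, and choose an annulus $[-2,2]\times S^1$ around a non-separating curve in $S$, with first coordinate $s$. Take a connection $\theta$ whose curvature is non-negative and supported in $|s|\le1$. Let $f\ge0$ be a function on $S$ that vanishes exactly where $|s|\le1$, depends only on $s$ in the annulus, and equals $1$ outside it. Let $\zeta=k(s)\,ds$, where $k\ge0$ is supported in $(-2,2)$ and positive on $[-1,1]$.

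The form $f\theta+\zeta$ is nowhere zero and integrable. Its foliation is taut. The fibers are transverse to it where $f>0$, and the torus leaves over $|s|\le1$ all meet a closed transversal that lies over a loop crossing the annulus once and winds rapidly in the fiber direction. Now let $\theta_\epsilon$ be connections of positive curvature that converge to $\theta$. The kernels of $(f+\epsilon)\theta_\epsilon+\zeta$ converge to the foliation. They are also the kernels of
$$
\lambda=\theta_\epsilon+\zeta/(f+\epsilon),
$$
and $\lambda$ is a connection of positive curvature because $\zeta/(f+\epsilon)$ is closed.

By the theorem of Eliashberg and Thurston~\cite{ET}, for small $\epsilon$ there is a symplectic form on $Y\times[-1,1]$ for which both ends are weakly convex, with contact structure $\ker\lambda$ on $Y\times\{1\}$. Perturb this form so that integration gives an injection $H_2(Y;\Z)\to\R$. Cap off the other end, using~\cite[Theorem 1.3]{El2}. This gives a weak filling $W'$ of $(Y,\ker\lambda)$ such that $H_2(Y;\Q)\to H_2(W';\Q)$ is injective. Let $\Omega$ be the restriction of its form to $Y$. Near the boundary the form can be written as $\Omega+d(t\lambda)$ with $t\le0$, and this expression is symplectic for all $t\ge0$.

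By the symplectic neighborhood theorem, the exterior $E$ of $S$ has a collar on which $\omega=d(t\lambda)$, with $t$ positive and increasing into $E$. Since $H^3(E,Y;\R)\cong H_1(E;\R)=0$, the form $\Omega$ extends to a closed form on $E$ that is pulled back from $Y$ on the collar. For large $c$, the form $\Omega+c\,\omega$ is symplectic on $E$ and equals $\Omega+d(ct\lambda)$ on the collar. So we may glue to get a closed symplectic manifold $Z=W'\cup(Y\times I)\cup E$. The Mayer--Vietoris sequence shows that $H_2(E;\Q)\to H_2(Z;\Q)$ is injective.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $\Sigma$ be a closed surface in a closed simply-connected smooth $4$-manifold $X$, satisfying~\eqref{A} and~\eqref{B}. Then there are a closed simply-connected symplectic $4$-manifold $(M,\omega)$ and infinitely many $\omega$-symplectic surfaces $S_n\subset M$ such that:
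\begin{enumerate}
\item each $(M,S_n)$ is homeomorphic to $(X_{a,b},\Sigma)$, for some fixed $a$ and $b$;
\item the $S_n$ are topologically ambient isotopic;
\item no two of the complements $M-S_n$ are diffeomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the surfaces of Section~\ref{topclass}, for $n\ge1$. Proposition~\ref{isotopic} gives (1) and (2). With $b-a$ large, the complements $E_n$ all have the same non-zero signature, so any diffeomorphism between them preserves orientation.

Fix $k$. There are finitely many connected regular covers of $E_k$ with deck group $\Gamma$. Embed each of them in a closed symplectic manifold $Z_j$ by Lemma~\ref{test}. A diffeomorphism $E_n\to E_k$ lifts to a diffeomorphism from $\tilde E_n$ to one of these covers. By Lemma~\ref{classes}, some $Z_j$ then contains two disjoint copies of $Q$ whose torus classes differ by $n$ times a non-zero element of $H_2(Z_j)/\mathrm{torsion}$. By Lemma~\ref{finite}, this bounds $n$ in terms of $k$. So each diffeomorphism type occurs only finitely often among the $E_n$, and a subsequence satisfies (3).
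\end{proof}

The case $g=1$ of the following consequence strengthens~\cite[Theorem 5.2]{KR}.

\begin{corollary}
Let $G$ be any finitely presented group that is normally generated by one element and has $H_1(G)=\Z/d$ with $d\ge1$. For every $g\ge1$ with $g\equiv1\pmod d$, some closed simply-connected symplectic $4$-manifold contains infinitely many symplectic surfaces of genus $g$, square $0$ and group $G$ that are topologically isotopic and pairwise smoothly inequivalent.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main} to the surface of Corollary~\ref{groups}.
\end{proof}

\begin{corollary}
Let $G$ be a group as in Corollary~\ref{spheres} that has a non-trivial finite quotient. Then some closed simply-connected symplectic $4$-manifold contains infinitely many symplectic spheres with group $G$ that are topologically isotopic and pairwise smoothly inequivalent. For $G=\Z/2$ they can be taken to have square $-4$.
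\end{corollary}
\begin{proof}
We check~\eqref{B} for the spheres constructed in Corollary~\ref{spheres}. If $H_1(G)=\Z/2$, take $\Gamma=\Z/2$ and note that $|e|\ge4$. If $G$ is perfect, take any non-trivial finite quotient. The image of $\gamma$ normally generates it, so its order is greater than $1$, and is at most $m<m^2=|e|$.
\end{proof}

Some hypothesis on spheres is needed in Theorem~\ref{main}, since homologous symplectic spheres of square $-1$ are isotopic~\cite{McD}. We do not know whether the conclusion holds for all spheres satisfying~\eqref{A} with $e\le-2$.

\end{document}
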